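\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\age}{age}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{Conj}{Whidden's conjecture}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{CorOne}{Corollary 1}
\newtheorem*{ThmSmooth}{Theorem~\ref{Smooth}}
\newtheorem*{ThmCodeg}{Theorem~\ref{Codegree}}
\newtheorem*{ThmAlcoved}{Theorem~\ref{Alcoved}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

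\title[Hollow averages of lattice polytopes]{Hollow averages of lattice polytopes and a disproof of the conjecture of Whidden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice polytope is hollow if its interior contains no lattice point. Whidden conjectured that, if a Minkowski convex combination of non-hollow lattice polytopes is a lattice polytope, then it is non-hollow, and proved this in dimensions at most $3$. We disprove the conjecture in every dimension $d \geq 4$.

We also give counterexamples made of smooth normal polytopes, and we show that the largest possible codegree of a combination of $s$ non-hollow polytopes is exactly $s$. Our smallest counterexample consists of alcoved polytopes of type $D_4$. For alcoved polytopes of type $A$ we prove much more than the conjecture asks: the number of interior lattice points is log-concave under all Minkowski convex combinations.
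\end{abstract}

\maketitle

Let $\Lambda$ be a lattice in a real vector space of dimension $d$. A \newword{lattice polytope} is the convex hull of finitely many points of $\Lambda$; ours are $d$-dimensional unless we say otherwise. For any polytope $P$, let $I(P)$ be the number of points of $\Lambda$ in the interior of $P$. We call $P$ \newword{hollow} if $I(P)=0$. A \newword{convex combination} of polytopes $P_1, \ldots, P_s$ is a Minkowski sum $\alpha_1 P_1 + \cdots + \alpha_s P_s$ with $\alpha_i \geq 0$ and $\sum \alpha_i = 1$.

The Brunn--Minkowski inequality says that volume is log-concave under convex combinations. The following statement, which is \cite[Conjecture 1.3(ii)]{Whidden}, asks for a weak form of the same property for $I$.

\begin{Conj}
Let $P$ be a convex combination of non-hollow lattice polytopes. If $P$ is a lattice polytope, then $P$ is not hollow.
\end{Conj}

Whidden proved the conjecture for $d=2$ and $d=3$ \cite[Theorems 3.2 and 4.1]{Whidden}. The proof for $d=3$ combines the classification of Averkov, Wagner and Weismantel~\cite{AWW} with a computer check. Whidden also proved it, in all dimensions, when the $P_i$ are cut out by a common unimodular matrix \cite[Theorem 5.3]{Whidden}. The general case was left open for all $d \geq 4$. In related work, Leake and Mohammadi Yekta~\cite{LMY} showed that the number of lattice points of a unimodular polytope is log-concave as its right hand side moves along a line.

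We show that the conjecture fails in every remaining dimension, already for the midpoint of two polytopes.

\begin{Main}
For every $d \geq 4$, there are $d$-dimensional lattice polytopes $P_1$ and $P_2$ with $I(P_1) = I(P_2) = 1$ such that $\frac{1}{2}(P_1+P_2)$ is a hollow lattice polytope.
\end{Main}

\begin{CorOne}
Whidden's conjecture is true in dimension $d$ if and only if $d \leq 3$.
\end{CorOne}

\begin{proof}
A lattice segment is non-hollow exactly when its length is at least $2$, which settles $d=1$. The cases $d=2$ and $d=3$ are the theorems of Whidden quoted above, and the Main Theorem covers $d \geq 4$.
\end{proof}

Conjecture 1.3 of~\cite{Whidden} has two other parts. Part (iii) is a version up to translation, which is equivalent to part (ii) by \cite[Proposition 2.4]{Whidden}. Part (i) is a stronger statement about degrees of $h^*$-polynomials. We state it in Section~\ref{DemicubeSection} and disprove it for all $d \geq 4$. We do not decide part (i) for $d=3$.

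\section{Codegree, smoothness and alcoved polytopes}

This section collects the vocabulary for our other results.

\begin{definition}
The \newword{codegree} of a lattice polytope $P$, written $\codeg(P)$, is the least positive integer $c$ such that $cP$ is not hollow. The \newword{degree} of $P$ is $d+1-\codeg(P)$.
\end{definition}

The degree of $P$ equals the degree of its $h^*$-polynomial, although we will not need this. A lattice polytope is non-hollow exactly when it has codegree $1$, or equivalently degree $d$.

\begin{definition}
A lattice polytope $P$ is \newword{smooth} if, at each vertex, the primitive normals of the facets through that vertex form a basis of the dual lattice. It is \newword{normal} if, for all $k \geq 1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$.
\end{definition}

\begin{definition}
A polytope in $\RR^d$ is \newword{alcoved of type $A$} if it is cut out by inequalities $\ell(x) \leq b_{\ell}$, where each $b_\ell$ is an integer and each $\ell$ has the form $\pm x_a$ or $x_a - x_{a'}$ with $a \neq a'$. The lattice here is $\ZZ^d$.
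\end{definition}

These are the alcoved polytopes of Lam and Postnikov~\cite{LP1}. Their sets of lattice points are the finite $L^{\natural}$-convex sets of Murota~\cite{Murota}. Letting $\ell$ range over another root system, and taking $\Lambda$ dual to the root lattice, gives alcoved polytopes of the other types~\cite{LP2}.

\section{Overview of the proof}

Suppose that $p_i$ is an interior lattice point of $P_i$, and put $p = \sum \alpha_i p_i$ and $P = \sum \alpha_i P_i$. Every nonzero integral linear functional exceeds its value at $p_i$ by at least $1$ somewhere on $P_i$. Averaging, the same holds for $p$ and $P$. So $p$ lies well inside $P$, and the issue is whether it can be rounded to a lattice point without leaving the interior.

To prevent this, we arrange that some of the distances from $p$ to the facets of $P$ are exactly $1$, and that these facets leave $p$ as the only candidate. It remains to put $p$ in the wrong coset of the lattice while keeping the vertices of $P$ in the right one. In the Main Theorem, the relevant facets are those of a $4$-cube, and both cosets are determined by a parity count. The same plan works for polytopes which are very well behaved in other respects. We number the following theorems by the sections in which they are proved.

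\begin{ThmSmooth}
For every $d \geq 9$, the polytopes $P_1$, $P_2$ and $\frac12(P_1+P_2)$ in the Main Theorem can be chosen to be smooth and normal, with the same normal fan.
\end{ThmSmooth}

Since $P$ can be hollow, it is natural to ask how far it must be dilated to acquire an interior lattice point.

\begin{ThmCodeg}
Let $P$ be a lattice polytope which is a convex combination of $s$ non-hollow lattice polytopes.
\begin{enumerate}
\item We have $\codeg(P) \leq s$.
\item For every $s \geq 2$, there is an example with $\codeg(P) = s$.
\item For infinitely many $d$, there is a $d$-dimensional example with $\codeg(P) > \sqrt{d/8}$.
\end{enumerate}
\end{ThmCodeg}

In type $A$, rounding all coordinates of $p$ at a common threshold always succeeds. We show that, on average over the threshold, this rounding also produces enough distinct points to give a Brunn--Minkowski inequality.

\begin{ThmAlcoved}
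Let $P_1, \ldots, P_s$ be alcoved polytopes of type $A$ in $\RR^d$, and let $\alpha_1, \ldots, \alpha_s$ be positive real numbers with sum $1$. Then
\[ I(\alpha_1 P_1 + \cdots + \alpha_s P_s) \geq I(P_1)^{\alpha_1} \cdots I(P_s)^{\alpha_s}. \]
\end{ThmAlcoved}

Here the combination need not be alcoved, or even a lattice polytope. By Proposition~\ref{D4}, the corresponding statement in type $D_4$ is false.

Section~\ref{DemicubeSection} proves the Main Theorem. Sections~\ref{SmoothSection}, \ref{CodegreeSection} and~\ref{AlcovedSection} prove the three theorems above, and can be read in any order.

\section{Demicubes, and proof of the Main Theorem} \label{DemicubeSection}

In this section, our lattice is
\[ D = \{ x \in \ZZ^4 : x_1+x_2+x_3+x_4 \text{ is even} \}. \]

\begin{definition}
Let $V^+$ be the set of vectors in $\{\pm 1\}^4$ with an even number of minus signs, and let $V^-$ be the set of those with an odd number. The \newword{demicubes} are $Q^+ = \conv(V^+)$ and $Q^- = \conv(V^-)$.
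\end{definition}

\begin{lemma} \label{Demicubes}
Both demicubes are $4$-dimensional lattice polytopes for $D$, and the origin is the only interior lattice point of each.
\end{lemma}

\begin{proof}
A sum of four odd numbers is even, so $V^{\pm} \subset D$. The set $V^+$ consists of the four pairwise orthogonal vectors
\[ (1,1,1,1), \quad (1,1,-1,-1), \quad (1,-1,1,-1), \quad (1,-1,-1,1) \]
and their negatives. Thus $Q^+$ is a cross-polytope with the origin in its interior. It lies in $[-1,1]^4$, whose only interior integer point is the origin. Negating the last coordinate preserves $D$ and exchanges $Q^+$ with $Q^-$.
\end{proof}

\begin{lemma} \label{Parity}
If $v \in V^+$ and $w \in V^-$, then $\frac12(v+w)$ is an integer vector with odd coordinate sum.
\end{lemma}

\begin{proof}
The vectors $v$ and $w$ differ in one or three positions. So $\frac12(v+w)$ has three or one entries equal to $\pm 1$, and its other entries are $0$.
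\end{proof}

\begin{proof}[Proof of the Main Theorem]
First let $d=4$. Put $e_1 = (1,0,0,0)$ and
\begin{equation} \label{TheExample}
P_1 = Q^+, \qquad P_2 = Q^- + 2e_1, \qquad P = \tfrac12(P_1+P_2).
\end{equation}
Since $2e_1 \in D$, Lemma~\ref{Demicubes} shows that $P_1$ and $P_2$ are lattice polytopes with one interior lattice point each.

The polytope $P$ is the convex hull of the points $\frac12(v+w)+e_1$ with $v \in V^+$ and $w \in V^-$. These points lie in $D$ by Lemma~\ref{Parity}, so $P$ is a lattice polytope. On the other hand, $P$ is contained in $e_1 + [-1,1]^4$. The only integer point in the interior of this cube is $e_1$, and $e_1 \notin D$. So $P$ is hollow.

For $d>4$, use the lattice $D \times \ZZ^{d-4}$ and multiply each of the three polytopes by $[-1,1]^{d-4}$. This preserves the relation $P = \frac12(P_1+P_2)$ and the number of interior lattice points.
\end{proof}

\begin{example}
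The map $x \mapsto (x_1,x_2,x_3,\frac12\sum x_i)$ is an isomorphism from $D$ to $\ZZ^4$. In these coordinates, the counterexample is
\begin{align*}
P_1 &= \conv\{ \pm(1,1,1,2),\ \pm(1,1,-1,0),\ \pm(1,-1,1,0),\ \pm(1,-1,-1,0) \}, \\
P_2 &= (2,0,0,1) + \conv\{ \pm(1,1,1,1),\ \pm(1,1,-1,1),\ \pm(1,-1,1,1),\ \pm(-1,1,1,1) \}.
\end{align*}
\end{example}

\begin{remark}
It is instructive to see why there is no such construction in lower dimensions. The two demicubes of a square are segments, so they have no interior. For a $3$-cube, the midpoints in Lemma~\ref{Parity} have even coordinate sum, which places them in the same parity class as the center.
\end{remark}

\begin{remark}
For $d \geq 5$, we may use $[-N,N]^{d-4}$ in the last step of the proof. Then $I(P_1)$ and $I(P_2)$ are as large as we like, while $I(P)$ is still $0$.
\end{remark}

We now identify the facets of our polytopes. Let $\Phi$ consist of the $24$ linear functionals $\pm x_i$ and $\frac12(\pm x_1 \pm x_2 \pm x_3 \pm x_4)$. They form a root system of type $D_4$, and they generate the lattice dual to $D$.

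\begin{proposition} \label{D4}
Each of the three polytopes in~\eqref{TheExample} is cut out by inequalities $\ell(x) \leq b_{\ell}$ with $\ell \in \Phi$ and $b_\ell \in \ZZ$. In other words, all three are alcoved of type $D_4$.
\end{proposition}

\begin{proof}
The cross-polytope $Q^+$ has $16$ facets. They are given by $\ell(x) \leq 1$, where $\ell$ runs over the $16$ functionals which take values in $\{\pm 1\}$ on $V^+$. The eight functionals $\pm x_i$ have this property, as do the eight half-sums with an odd number of minus signs. So the facet normals of $Q^+$ lie in $\Phi$, and by symmetry so do those of $Q^-$.

Next, let $R$ be the polytope defined by $|x_i| \leq 1$ and $\sum |x_i| \leq 3$. Its facet normals lie in $\Phi$. Working in one orthant at a time, we see that $R$ is the convex hull of the vectors in $\{0, \pm 1\}^4$ with at most three nonzero entries. Those with fewer than three are averages of those with exactly three. A vector with exactly three nonzero entries is the midpoint of an edge of the cube, and each edge joins $V^+$ to $V^-$. Together with the proof of Lemma~\ref{Parity}, this gives $\frac12(Q^+ + Q^-) = R$, so $P = R+e_1$.

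Finally, the maximum of any $\ell \in \Phi$ on a lattice polytope for $D$ is an integer.
\end{proof}

This lets us dispose of part (i) of the conjecture. For an integer matrix $M$ whose polyhedra $P_M(b) = \{ x : Mx \leq b \}$ are bounded, let $\mathcal{S}(M)$ be the set of integer vectors $b$ such that $P_M(b)$ is a lattice polytope on which each of the inequalities is attained. Part (i) asserts that, if $b \in \mathcal{S}(M)$ is a convex combination of vectors in $\mathcal{S}(M)$ whose polytopes have degree at least $k$, then $P_M(b)$ has degree at least $k$.

\begin{proposition}
Part (i) of \cite[Conjecture 1.3]{Whidden} is false for every $d \geq 4$.
\end{proposition}

\begin{proof}
Choose a basis of $D \times \ZZ^{d-4}$, and let the rows of $M$ be the elements of $\Phi$ together with $\pm x_5, \ldots, \pm x_d$. Let $b_1$, $b_2$ and $b$ list the maxima of these functionals on the polytopes $P_1$, $P_2$ and $P$ from the proof of the Main Theorem. By Proposition~\ref{D4}, these vectors lie in $\mathcal{S}(M)$ and cut out those polytopes. Maxima of linear functionals add under Minkowski sum, so $b = \frac12(b_1+b_2)$. But $P_1$ and $P_2$ have degree $d$, and $P$ has smaller degree.
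\end{proof}

\section{Smooth counterexamples} \label{SmoothSection}

Here the lattice is $\ZZ^9$, and we write points of $\RR^9$ as $(x,y,z)$ with $x \in \RR$ and $y,z \in \RR^4$.

\begin{definition}
Call a triple of integers $(l,r,\beta)$ \newword{admissible} if $l<r$, $5+\beta-2r>0$ and $5-\beta+2l>0$. For such a triple, let $S(l,r,\beta)$ be the polytope defined by
\[ l \leq x \leq r, \qquad y_i \geq 0, \qquad z_i \geq 0, \qquad \sum y_i \leq 5+\beta-2x, \qquad \sum z_i \leq 5-\beta+2x. \]
\end{definition}

\begin{lemma} \label{Family}
The polytopes $S(l,r,\beta)$ are smooth and normal, and they all have the same normal fan. If one admissible triple is the midpoint of two others, then the same relation holds among the corresponding polytopes.
\end{lemma}

\begin{proof}
By admissibility, the fiber over each $x \in [l,r]$ is a product of two $4$-simplices of positive size, and the sizes are affine functions of $x$. So the vertices are the points with $x \in \{l,r\}$, with $y$ equal to $0$ or to $5+\beta-2x$ times a basis vector, and with $z$ equal to $0$ or to $5-\beta+2x$ times a basis vector. These are lattice points.

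At each vertex exactly nine inequalities are tight: one for $x$, four of the five for $y$, and four of the five for $z$. Their normals form a block triangular matrix whose diagonal blocks have determinant $\pm 1$. This proves smoothness, and shows that the normal fan does not depend on the triple. Each vertex is an affine function of $(l,r,\beta)$ and has a fixed normal cone. Hence the support function is an affine function of the triple, which gives the claim about midpoints.

For normality, let $(x,y,z)$ be a lattice point of $k\,S(l,r,\beta)$. Write $x$ as a sum of $k$ integers $x^{(1)}, \ldots, x^{(k)}$ in $[l,r]$. The positive integers $5+\beta-2x^{(j)}$ add up to at least $\sum y_i$. We can therefore split $y$ into $k$ nonnegative integer vectors, the $j$-th of which has coordinate sum at most $5+\beta-2x^{(j)}$. We split $z$ in the same way.
\end{proof}

\begin{theorem} \label{Smooth}
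For every $d \geq 9$, the polytopes $P_1$, $P_2$ and $\frac12(P_1+P_2)$ in the Main Theorem can be chosen to be smooth and normal, with the same normal fan.
\end{theorem}

\begin{proof}
At an interior lattice point of $S(l,r,\beta)$, all $y_i$ and $z_i$ are at least $1$. So $4<5+\beta-2x$ and $4 < 5-\beta+2x$, which force $2x = \beta$ and $y = z = (1,1,1,1)$. Thus there is one interior lattice point if $\beta$ is even and $l < \beta/2 < r$, and there are none otherwise.

The triples $(-1,1,0)$, $(-1,3,2)$ and their midpoint $(-1,2,1)$ are all admissible. The first two give polytopes with one interior lattice point, and the third gives a hollow polytope. Lemma~\ref{Family} finishes the case $d=9$. For larger $d$, multiply by $[-1,1]^{d-9}$, which preserves all the required properties.
\end{proof}

\section{The codegree of a convex combination} \label{CodegreeSection}

\begin{theorem} \label{Codegree}
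Let $P$ be a lattice polytope which is a convex combination of $s$ non-hollow lattice polytopes.
\begin{enumerate}
\item We have $\codeg(P) \leq s$.
\item For every $s \geq 2$, there is an example with $\codeg(P) = s$.
\item For infinitely many $d$, there is a $d$-dimensional example with $\codeg(P) > \sqrt{d/8}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (1)]
Write $P = \sum \alpha_i P_i$, numbered so that $\alpha_1 \geq 1/s$. Then $sP = P_1 + Q$, where $Q = (s\alpha_1-1)P_1 + \sum_{i>1} s\alpha_i P_i$ is a polytope, possibly of lower dimension. Maximizing a generic linear functional shows that some vertex $q$ of $Q$ is the difference of a vertex of $sP$ and a vertex of $P_1$. So $q$ is a lattice point. Adding it to an interior lattice point of $P_1$ gives an interior lattice point of $sP$.
\end{proof}

The examples will be products of simplices. We use the standard description of a lattice simplex by a finite abelian group, with one group shared among all the factors.

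Fix $k \geq 1$ and $n \geq 2$. Let $\Gamma$ be a finite group of $k \times n$ matrices over $\RR/\ZZ$, under addition, all of whose row sums are zero. Let $\widetilde{\Gamma} \subset \RR^{k \times n}$ be the preimage of $\Gamma$.

\begin{definition}
For $g \in \Gamma$, let $\age(g) \in \ZZ^k$ be the vector of row sums of the unique lift of $g$ with entries in $(0,1]$. For $a \in \ZZ_{>0}^k$, let $\Sigma(a)$ be the set of nonnegative real $k \times n$ matrices with row sums $a$.
\end{definition}

Thus $\Sigma(a)$ is a product of $k$ simplices, and its vertices are integer matrices. Subtracting $a$ from the first column moves it into the space of matrices with row sums zero. In this way, we regard all the $\Sigma(a)$ as lattice polytopes of dimension $k(n-1)$ for a single lattice, namely the elements of $\widetilde{\Gamma}$ with row sums zero. The map $a \mapsto \Sigma(a)$ respects sums and positive multiples.

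\begin{lemma} \label{Ages}
The polytope $\Sigma(a)$ is non-hollow if and only if $\age(g) \leq a$, coordinatewise, for some $g \in \Gamma$.
\end{lemma}

\begin{proof}
Interior lattice points correspond to elements of $\widetilde{\Gamma}$ with positive entries and row sums $a$. Such a matrix is entrywise at least the lift in $(0,1]$ of its class $g$, so $\age(g) \leq a$. Conversely, given $g$ with $\age(g) \leq a$, add $a-\age(g)$ to the first column of that lift.
\end{proof}

We write $\One$ for the all ones vector and $e_i$ for the standard basis vectors.

\begin{proof}[Proof of part (2)]
Put $q = s(s-1)$ and $v_i = \One + q e_i \in \ZZ^s$. Let $L$ be the lattice spanned by $v_1, \ldots, v_s$, and put $n = s^2 q$. We have $\sum v_i = s^2 \One$, so $n e_i = s^2 v_i - \sum_j v_j$ lies in $L$.

Take $k=s$. For $\lambda \in L$, form the $s \times n$ matrix whose $j$-th row has all entries equal to $\lambda_j/n$, and let $\Gamma$ consist of the classes of these matrices. The age of such a class is the vector in $[1,n]^s$ congruent to $\lambda$ modulo $n$. Since $n\ZZ^s \subseteq L$, the ages are exactly the points of $L \cap [1,n]^s$.

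In particular each $v_i$ is an age, so each $\Sigma(v_i)$ is non-hollow. The average of these $s$ polytopes is $P = \Sigma(s\One)$. For $1 \leq c \leq s-1$, we have $cP = \Sigma(cs\One)$ and $cs \leq q$. By Lemma~\ref{Ages} and part (1), it is enough to show that $L$ misses $[1,q]^s$.

Suppose that $\lambda = \sum m_i v_i$ lies in this box, with $m_i \in \ZZ$. Then $\lambda_i - \lambda_j = q(m_i-m_j)$ has absolute value less than $q$, so all the $m_i$ equal one integer $m$. This gives $\lambda = m s^2 \One$, which is impossible because $q<s^2$.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $n = 2k+1$ be an odd prime, and index the columns by $t \in \ZZ/n$. For $m \in (\ZZ/n)^k$, put $|m| = \sum m_i$, and let $g(m)$ be the matrix over $\RR/\ZZ$ with entries
\[ g(m)_{jt} = \frac{|m| + m_j t}{n}. \]
If $m_j \neq 0$, the numerators in row $j$ run through all residues, so the lift of this row has sum $(1+2+\cdots+n)/n = k+1$. If $m_j = 0$, the row is constant, and its lift has sum equal to the representative of $|m|$ in $[1,n]$. In both cases the sum is an integer, so the matrices $g(m)$ form a group $\Gamma$ of the required kind.

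We have $\age(g(e_i)) = \One + k e_i$. So the $k$ polytopes $\Sigma(\One + ke_i)$ are non-hollow, and their average is $P = \Sigma(2 \cdot \One)$. Every age has a coordinate which is at least $k+1$: for $m \neq 0$ we saw this above, and $\age(g(0)) = n \One$. Hence $cP$ is hollow whenever $2c \leq k$. The dimension is $d = 2k^2$, so $\codeg(P) > k/2 = \sqrt{d/8}$.
\end{proof}

\begin{question}
Is $\codeg(P) = O(\sqrt{d})$ for every $d$-dimensional lattice polytope $P$ which is a convex combination of non-hollow lattice polytopes?
\end{question}

\section{Interior points of alcoved polytopes are log-concave} \label{AlcovedSection}

This section proves the positive result in type $A$.

\begin{theorem} \label{Alcoved}
Let $P_1, \ldots, P_s$ be alcoved polytopes of type $A$ in $\RR^d$, and let $\alpha_1, \ldots, \alpha_s$ be positive real numbers with sum $1$. Then
\[ I(\alpha_1 P_1 + \cdots + \alpha_s P_s) \geq I(P_1)^{\alpha_1} \cdots I(P_s)^{\alpha_s}. \]
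\end{theorem}

We will apply an inequality in the style of the Ahlswede--Daykin theorem~\cite{AD} to indicator functions. Speyer \cite[Theorem 5.1]{Speyer} uses this technique to compare the numbers of lattice points in parallel slices of an $L$-convex set, two slices at a time. We need to average many sets at once, so we first prove a version with many functions. The case $s=m=2$ of the next lemma is the inequality of Klartag and Lehec \cite[Theorem 1.4]{KL}; see also~\cite{HKS}. The use of a monotone coupling and an entropy comparison follows Gozlan, Roberto, Samson and Tetali~\cite{GRST}.

Floors of vectors are taken coordinatewise.

\begin{lemma} \label{ManyFunctions}
Let $k_1, \ldots, k_s$ be positive integers with sum $m$. For $x_1, \ldots, x_s \in \ZZ^d$ and $0 \leq j < m$, put
\[ T_j(x_1, \ldots, x_s) = \left\lfloor \frac{k_1x_1 + \cdots + k_s x_s + j \One}{m} \right\rfloor. \]
Let $f_1, \ldots, f_s$ and $g_0, \ldots, g_{m-1}$ be finitely supported nonnegative functions on $\ZZ^d$ such that
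\begin{equation} \label{Hypothesis}
\prod_{i=1}^s f_i(x_i)^{k_i} \leq \prod_{j=0}^{m-1} g_j\big(T_j(x_1, \ldots, x_s)\big) \qquad \text{for all } x_1, \ldots, x_s.
\end{equation}
Then $\prod_i F_i^{k_i} \leq \prod_j G_j$, where $F_i = \sum_x f_i(x)$ and $G_j = \sum_x g_j(x)$.
\end{lemma}

\begin{proof}
We first reduce to $d=1$. Fix last coordinates $w_1, \ldots, w_s \in \ZZ$. The functions $f_i(\cdot, w_i)$ and $g_j(\cdot, T_j(w_1, \ldots, w_s))$ obey~\eqref{Hypothesis} in dimension $d-1$. By induction, the functions on $\ZZ$ obtained by summing out the first $d-1$ coordinates obey~\eqref{Hypothesis} in dimension $1$.

So let $d=1$. We may assume that all $F_i$ are positive. Put $\phi(t) = -t \log t$, with $\phi(0)=0$. For a nondecreasing step function $Z : (0,1) \to \ZZ$, let $H(Z)$ be the sum of $\phi$ over the lengths of the level sets of $Z$. Jensen's inequality shows that, for any finitely supported $g \geq 0$ which is positive on the image of $Z$,
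\begin{equation} \label{Gibbs}
\int_0^1 \log g(Z(u))\, du + H(Z) \leq \log \sum_x g(x),
\end{equation}
with equality if each level set $Z^{-1}(x)$ has length $g(x)/\sum_y g(y)$.

Let $X_i$ be a nondecreasing step function, with values in the support of $f_i$, which takes the value $x$ on an interval of length $f_i(x)/F_i$. Put $Y_j = T_j(X_1, \ldots, X_s)$. Take logarithms in~\eqref{Hypothesis} at $x_i = X_i(u)$, integrate over $u$, and apply~\eqref{Gibbs}. We obtain
\[ \sum_i k_i \big( \log F_i - H(X_i) \big) \leq \sum_j \big( \log G_j - H(Y_j) \big). \]
It therefore suffices to prove that
\begin{equation} \label{Entropy}
\sum_i k_i H(X_i) \leq \sum_j H(Y_j).
\end{equation}

Let $Z_1, \ldots, Z_m$ list the functions $X_i$, with $X_i$ repeated $k_i$ times. Let $t_1 \leq \cdots \leq t_N$ be the locations of all the jumps of all the $Z_h$, where a jump of size $r$ is listed $r$ times. Extend the list by $t_{1-m} = \cdots = t_0 = 0$ and $t_{N+1} = \cdots = t_{N+m} = 1$.

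Since $Y_j = \lfloor (Z_1+\cdots+Z_m + j)/m \rfloor$, the jumps of $Y_j$, counted with multiplicity, are the $t_a$ with $1 \leq a \leq N$ and $a$ in one residue class modulo $m$. Each class occurs for exactly one $j$. Hence
\[ \sum_j H(Y_j) = \sum_{a=1-m}^{N} \phi(t_{a+m}-t_a). \]

To compute the other side, give each index $1 \leq a \leq N$ the color $h$ of the function $Z_h$ it came from. Also use each color once among the first $m$ indices and once among the last $m$. Let $\pi(a)$ be the next index after $a$ with the same color. Then $\pi$ is a bijection from $\{1-m, \ldots, N\}$ to $\{1, \ldots, N+m\}$ with $\pi(a)>a$, and
\begin{equation} \label{Matching}
\sum_i k_i H(X_i) = \sum_{a=1-m}^N \phi(t_{\pi(a)} - t_a).
\end{equation}

Suppose that $a<b$ and $\pi(a)>\pi(b)$, so that $t_a \leq t_b \leq t_{\pi(b)} \leq t_{\pi(a)}$. Exchange the values $\pi(a)$ and $\pi(b)$. The new bijection still sends each index to a larger one, and it has fewer inversions. The two differences which change keep the same sum, and their new values lie between their old values. As $\phi$ is concave, the right hand side of~\eqref{Matching} does not decrease. After finitely many exchanges, we reach the increasing bijection $a \mapsto a+m$. This proves~\eqref{Entropy}.
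\end{proof}

\begin{proof}[Proof of Theorem~\ref{Alcoved}]
Let $K_i$ be the set of interior lattice points of $P_i$. We may assume that each $K_i$ is nonempty. For $\theta \in [0,1)$, define
\[ W(\alpha,\theta) = \big\{ \lfloor \alpha_1 x_1 + \cdots + \alpha_s x_s + \theta \One \rfloor : x_i \in K_i \big\}. \]

We first check that $W(\alpha, \theta)$ lies in the interior of $P = \sum \alpha_i P_i$. This step is the argument of \cite[Theorem 5.3]{Whidden}, with an explicit choice of rounding. Let $x = \sum \alpha_i x_i$, $y = \lfloor x + \theta\One \rfloor$ and $\delta = y-x$. All coordinates of $\delta$ lie in $(\theta-1,\theta]$. So $|\ell(\delta)|<1$ for every functional $\ell$ of the form $\pm x_a$ or $x_a - x_{a'}$. If $\ell \leq b_\ell$ is a defining inequality of $P_i$, then $\ell(x_i) \leq b_\ell - 1$, and hence $\ell(x_i+\delta) < b_\ell$. Thus $x_i+\delta$ is interior to $P_i$, and $y = \sum \alpha_i(x_i+\delta)$ is interior to $P$.

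It is now enough to prove that
\begin{equation} \label{Averaged}
\int_0^1 \log |W(\alpha,\theta)|\, d\theta \geq \sum_i \alpha_i \log |K_i|.
\end{equation}
Suppose first that $\alpha_i = k_i/m$ for integers $k_i$ and $m$. Then $W(\alpha,\theta) = W(\alpha,j/m)$ for $j/m \leq \theta < (j+1)/m$. Apply Lemma~\ref{ManyFunctions} with $f_i$ the indicator function of $K_i$ and $g_j$ the indicator function of $W(\alpha,j/m)$. Its hypothesis holds by the definition of $W$, and its conclusion is~\eqref{Averaged}.

For general $\alpha$, take positive rational weights $\alpha'$ with sum $1$ which tend to $\alpha$. For all but finitely many $\theta$, no coordinate of any point $\sum \alpha_i x_i + \theta \One$ with $x_i \in K_i$ is an integer. For such $\theta$, we have $W(\alpha',\theta) = W(\alpha,\theta)$ once $\alpha'$ is close enough to $\alpha$. Since $1 \leq |W(\alpha',\theta)| \leq \prod |K_i|$, dominated convergence gives~\eqref{Averaged} for $\alpha$.
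\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
R.~Ahlswede and D.~E.~Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 183--185.

\bibitem{AWW}
G.~Averkov, C.~Wagner and R.~Weismantel, \emph{Maximal lattice-free polyhedra: finiteness and an explicit description in dimension three}, Math. Oper. Res. \textbf{36} (2011), 721--742.

\bibitem{GRST}
N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali, \emph{Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021).

\bibitem{HKS}
D.~Halikias, B.~Klartag and B.~A.~Slomka, \emph{Discrete variants of Brunn--Minkowski type inequalities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{30} (2021), 267--279.

\bibitem{KL}
B.~Klartag and J.~Lehec, \emph{Poisson processes and a log-concave Bernstein theorem}, Studia Math. \textbf{247} (2019), 85--107.

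\bibitem{LP1}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes, I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem{LP2}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes II}, in: Lie Groups, Geometry, and Representation Theory, Progr. Math. \textbf{326}, Birkh\"auser, 2018.

\bibitem{LMY}
J.~Leake and M.~Mohammadi Yekta, \emph{Log-concavity and approximate counting for totally unimodular polytopes}, arXiv:2609.39917 (2026).

\bibitem{Murota}
K.~Murota, \emph{Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\bibitem{Speyer}
D.~E.~Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007 (2026).

\bibitem{Whidden}
J.~Whidden, \emph{Lattice points in convex combinations of polytopes}, arXiv:2612.21284 (2026).

\end{thebibliography}

\end{document}
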